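\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hh}{\mathbf{h}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\HH}{H}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
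\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\title{\sffamily\bfseries On the ideal class of the height in Manin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the heights of the rational points on a smooth Fano variety can obey a reciprocity law. Over number fields, this prevents them from equidistributing in the class group, although the Brauer group of the variety consists of constants. Over finite fields, it gives Fano varieties of index one on which every curve has even degree.
\end{abstract}

\section{Introduction}
The Manin--Peyre conjecture \cite{Peyre95} counts rational points on a Fano variety by their anticanonical height. The logarithm of this height is the degree of a metrised line bundle, and over a number field $k$ the underlying line bundle has a class $\hh(x)\in\Cl(k)$. For a projective embedding, $\hh(x)$ is the inverse of the class of the ideal generated by the coordinates of $x$. Schanuel \cite{Schanuel} counted the points of projective space one ideal class at a time, and found that all classes contribute equally. Over a function field the class group is infinite, and the first thing to ask is whether all degrees contribute equally. For varieties of Picard rank one and index one, the problem is as follows.

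\begin{question}\label{q:main}
Let $X$ be a smooth Fano variety whose geometric Picard group is generated by $K_X$.
\begin{enumerate}
\item Suppose that $X$ is defined over $\FF_q$. Are there an exceptional set $\Omega$ of morphisms and a constant $c>0$ such that, as $e\to\infty$,
\[
\#\{f:\PP^1_{\FF_q}\to X \;:\; f\notin\Omega,\ \deg f^*(-K_X)=e\}\sim c\,q^e\,?
\]
\item Suppose that $X$ is defined over a number field $k$ and that $X(k)\neq\varnothing$. Is there a thin set $\Omega\subset X(k)$ such that
\[
\#\{x\in X(k)\setminus\Omega \;:\; H(x)\le B,\ \hh(x)=\mathfrak a\}\sim \frac{C_H}{\#\Cl(k)}\,B
\]
for every $\mathfrak a\in\Cl(k)$ and every integral adelic metric on $K_X$ (Definition~\ref{def:metric})? Here $H$ is the associated anticanonical height and $C_H=\alpha(X)\beta(X)\tau_H(X(\Adele_k)^{\Br})$ is Peyre's constant.
\end{enumerate}
\end{question}

\begin{remark}
The wording of Question~\ref{q:main} is ours. Part (1) is the degree-by-degree form of the Batyrev--Manin--Peyre prediction, for which see \cite{Bourqui}. Part (2) reflects the expectation that the Arakelov $L$-functions $\sum_x\chi(\hh(x))H(x)^{-s}$ of Chambert-Loir and Tschinkel \cite{CLT} have no pole at $s=1$ when $\chi\neq1$. Some formulations in the literature assume that the geometric Brauer group vanishes, or admit only classes of curves defined over the ground field. Our results do not contradict those, but show that a restriction of this kind is necessary.
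\end{remark}

We answer both parts negatively. Let $n\geq5$, let $d$ be a non-square, and let $\cL$ be a suitable linear space of symmetric $n\times n$ matrices, of codimension $2n-1$. Our variety $X_d$ parametrises the pairs $(Q,\omega)$ with
\begin{equation}\label{eq:Xd}
0\neq Q\in\cL,\qquad \det Q_{I,J}=d\,\omega_I\,\omega_J\quad\text{for all $4$-element subsets } I,J\subset\{1,\dots,n\},
\end{equation}
up to the scaling $(Q,\omega)\sim(\lambda Q,\lambda^2\omega)$. It has dimension $2n-6$, and it is a quadratic twist of a Fano variety discovered by Ottem and Rennemo \cite{OR}.

\begin{theorem}\label{thm:ff}
Let $N\geq4$ be even. Over every finite field $\FF_q$ of sufficiently large characteristic there is a smooth Fano variety $X$ of dimension $N$ with the following properties.
\begin{enumerate}
\item We have $\Pic X_{\overline{\FF}_q}=\Z K_X$, and $X_{\overline{\FF}_q}$ contains a curve of anticanonical degree $1$.
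\item For every smooth projective geometrically connected curve $C$ over $\FF_q$, every morphism $C\to X$ has even anticanonical degree. For $C=\PP^1$, all positive even degrees occur.
\end{enumerate}
In particular, Question~\ref{q:main}(1) has a negative answer, whatever set $\Omega$ is allowed.
\end{theorem}

\begin{theorem}\label{thm:nf}
Let $N\geq4$ be even and let $k$ be a number field of even class number. There is a smooth Fano variety $X$ over $k$ of dimension $N$, with
\[
\Pic X_{\overline k}=\Z K_X,\qquad \Br X=\Br k,\qquad \#X(k)=\infty,
\]
and a character $\chi$ of $\Cl(k)$ of order $2$, with the following property. For every integral adelic metric there is a locally constant function $\varepsilon:X(\Adele_k)\to\{\pm1\}$ such that
\[
\chi(\hh(x))=\varepsilon(x)\qquad\text{for all } x\in X(k).
\]
Moreover, Question~\ref{q:main}(2) has a negative answer for $X$.
\end{theorem}

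For well-chosen fields the local factor $\varepsilon$ can be removed, so that half of the ideal classes never occur.

\begin{corollary}\label{cor:quad}
For infinitely many imaginary quadratic fields $k$, one can choose $X$, $\chi$ and the metric in Theorem~\ref{thm:nf} so that $\chi(\hh(x))=1$ for all $x\in X(k)$. The Arakelov $L$-function of $\chi$ then equals the height zeta function term by term.
\end{corollary}

\begin{remark}
These results have two limitations. They do not decide the Manin--Peyre conjecture over number fields, where one sums over all ideal classes; for smooth Fano varieties that conjecture remains open. Also, we do not prove that the rational points of our varieties are Zariski dense, although this is predicted by Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction.
\end{remark}

\subsection{Brauer classes that do not descend}
Salberger \cite{Salberger} interpreted Peyre's constant through integral points on universal torsors. In the setting of Question~\ref{q:main} the universal torsor is the punctured cone over $X$, and it has one integral model for each ideal class. Part (2) thus asks whether these models carry equally many points.

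Transcendental Brauer classes can obstruct rational points, as Harari \cite{Harari} first showed, and it is now expected that the whole of $\Br X/\Br k$ enters the leading constant; see \cite[\S2.2]{LS}. This group is trivial in Theorem~\ref{thm:nf}. The class responsible there is a Galois-invariant element of $\Br X_{\overline k}$ which does not come from $\Br X$. The failure to descend is measured by the differential
\[
\partial:(\Br X_{\overline k})^{\Gal(\overline k/k)}\longrightarrow \HH^2(k,\Pic X_{\overline k})=\Hom(\Gal(\overline k/k),\Q/\Z),
\]
studied by Colliot-Th\'el\`ene and Skorobogatov \cite{CTSdescent}. The class does descend to the cone, where scaling changes it by a character. Classes that transform in this way belong to Cao's invariant Brauer subgroup \cite{Cao}. We shall not need this general theory, because our class is simply the Hasse invariant of a quaternary quadratic form.

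On the geometric side, torsion in $\HH^3$ distinguishes curves of the same degree. This is built into the geometric Manin conjecture \cite{LT}, and Okamura \cite{Okamura} worked it out for the Artin--Mumford double solids, which are singular. Theorem~\ref{thm:ff} shows that after twisting a smooth Fano variety, half of the degrees can disappear. It is natural to ask whether $\partial$ is the only source of such behaviour.

\begin{question}
Does Question~\ref{q:main}(2) have a positive answer when $\partial=0$ and $\beta(X)$ is taken to be $\#(\Br X/\Br k)$?
\end{question}

\subsection*{Layout of the paper}
Section~\ref{s:construction} constructs the varieties and computes their Picard groups. The reciprocity law is proved in Section~\ref{s:reciprocity}. In Section~\ref{s:brauer} we show that the Brauer group is constant, and in Section~\ref{s:end} we deduce the results stated above.

\section{Construction of the varieties}\label{s:construction}
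\subsection{The varieties of Ottem and Rennemo}
Fix $n\geq5$. Let $\PP$ be the projective space of symmetric $n\times n$ matrices, which we identify with quadratic forms in $x_1,\dots,x_n$. Let $W$ be the reduced variety over $\Q$ of pairs $(Q,\omega)$, with $Q$ a non-zero symmetric matrix, such that
\[
\det Q_{I,J}=\omega_I\omega_J\qquad\text{for all $4$-element subsets } I,J,
\]
taken in the weighted projective space where $Q$ has weight $1$ and $\omega$ has weight $2$. The equations force $Q$ to have rank at most $4$. Let $\sigma:W\to\PP$ be the finite map $(Q,\omega)\mapsto Q$, put $L=\sigma^*\cO(1)$, and let $\iota$ be the involution $\omega\mapsto-\omega$.

By the first fundamental theorem of invariant theory, the $\SO_4$-invariants of a $4\times n$ matrix $M$ are generated by the entries of $Q=M^{\mathrm t}M$ and the maximal minors $\omega_I$ of $M$. Hence $W_\C$ is the variety $W_{4,n}$ of \cite[\S2.2]{OR}. We use the following facts from that paper.

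\begin{prop}[{\cite[\S2 and Theorem 4.1]{OR}}]\label{prop:OR}\hfill
\begin{enumerate}
\item The loci in $\PP$ of matrices of rank $2$, $3$ and $4$ have dimensions $2n-2$, $3n-4$ and $4n-7$.
\item The variety $W$ is smooth where $Q$ has rank at least $3$, and $-K_W=2nL$.
\item A general intersection of $2n-1$ pullbacks of hyperplanes in $W_\C$ is a smooth Fano variety of Picard rank $1$, whose third integral cohomology group is $\Z/2\Z$.
\end{enumerate}
\end{prop}

\subsection{A linear section containing a conic}
We want every quadratic twist to have rational points. To arrange this, consider the line $\ell\subset\PP$ of forms
\[
Q_{s,t}=2x_1(sx_2+tx_3)+sx_4^2+tx_5^2.
\]
The rank of $Q_{s,t}$ is $4$ if $st\neq0$, and $3$ otherwise.

\begin{lemma}\label{lem:section}
There is a linear space $\cL$ of symmetric matrices over $\Q$, of codimension $2n-1$, such that
\begin{enumerate}
\item $\PP(\cL)$ contains $\ell$;
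\item every non-zero element of $\cL\otimes\overline\Q$ has rank at least $3$;
\item $X_1=\sigma^{-1}(\PP(\cL))$ is smooth of dimension $2n-6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the space of linear forms on $\PP$ that vanish on $\ell$. We cut out $\cL$ by a general point of $\Lambda^{2n-1}$, which may be taken rational. The locus of rank at most $2$ has dimension $2n-2$ and is disjoint from $\ell$, which gives (2). By Bertini's theorem, $X_1$ is smooth of the expected dimension away from the curve $\sigma^{-1}(\ell)$.

Let $w$ be a geometric point of this curve. Since $\sigma$ is $\GL_n$-equivariant, the image of $\mathrm d\sigma_w$ contains the tangent space to the orbit of $\sigma(w)$. That orbit has dimension at least $3n-4$, so the map $\Lambda\to T_w^*W$ has rank at least $3n-5$. The tuples in $\Lambda^{2n-1}$ whose differentials at $w$ are dependent therefore have codimension at least
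\[
(3n-5)-(2n-1)+1=n-3\geq2.
\]
As $w$ moves in a curve, a general tuple has independent differentials at every $w$.
\end{proof}

We fix such an $\cL$ from now on. Let $\eta_{s,t}$ be the vector of Pl\"ucker coordinates of $x_1\wedge(sx_2+tx_3)\wedge x_4\wedge x_5$. By the Cauchy--Binet formula, the matrix of $4\times4$ minors of $Q_{s,t}$ is $-st\,\eta_{s,t}\otimes\eta_{s,t}$. We thus obtain a morphism
\begin{equation}\label{eq:conic}
\PP^1\to X_1,\qquad (a:b)\mapsto\big(Q_{a^2,-b^2},\ ab\,\eta_{a^2,-b^2}\big).
\end{equation}
It has $L$-degree $2$, and it intertwines $b\mapsto-b$ with $\iota$.

\subsection{Picard group}
\begin{lemma}\label{lem:line}
The variety $(X_1)_{\overline\Q}$ contains a curve of $L$-degree $1$.
\end{lemma}

\begin{proof}
We work over $\overline\Q$. The $(n-2)$-dimensional subspaces of $\overline\Q^{\,n}$ that contain a fixed $(n-4)$-dimensional subspace form a Grassmannian $G=\Gr(2,4)$. Their tautological bundle is $\cU=\cU_2\oplus\cO^{n-4}$, where $\cU_2$ is the tautological bundle of $G$. Restriction of quadratic forms gives a map
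\[
\cL\otimes\cO_G\longrightarrow\Sym^2\cU^\vee
\]
between bundles of the same rank $\binom{n-1}2$. If its kernel had dimension at most $1$ at every point, then the Schur class $s_{(2,2)}(\Sym^2\cU^\vee)$ would vanish, by the Thom--Porteous formula \cite[Theorem 14.4]{Fulton}.

Since $n\geq5$, we can write $\Sym^2\cU^\vee=\cU_2^\vee\oplus\mathcal F$ with $\mathcal F$ globally generated. The Littlewood--Richardson rule expresses $s_{(2,2)}(\cU_2^\vee\oplus\mathcal F)$ as a sum of products of Schur classes of $\cU_2^\vee$ and $\mathcal F$. All of these have non-negative degree, as both bundles are globally generated. One of them is $s_{(2,2)}(\cU_2^\vee)$, of degree $1$. So the class does not vanish.

It follows that some pencil in $\cL$ vanishes on a subspace $\{l_1=l_2=0\}$ of codimension $2$. Its members have the form $2l_1m_1+2l_2m_2$, where the linear forms $m_1,m_2$ depend linearly on the parameters of the pencil. Taking $\omega=l_1\wedge m_1\wedge l_2\wedge m_2$ lifts the pencil to $X_1$.
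\end{proof}

\begin{lemma}\label{lem:geometry}
The variety $X_1$ is Fano with $-K_{X_1}=L$. We have $\Pic\,(X_1)_{\overline\Q}=\Z L$ and $\Br\,(X_1)_{\overline\Q}=\Z/2\Z$.
\end{lemma}

\begin{proof}
The formula for $K_{X_1}$ follows from Proposition~\ref{prop:OR}(2) by adjunction. The linear spaces satisfying (2) and (3) of Lemma~\ref{lem:section} form an open subset of a Grassmannian. By Ehresmann's theorem, $X_1(\C)$ is therefore diffeomorphic to the variety in Proposition~\ref{prop:OR}(3).

For a complex Fano variety, the Picard group equals $\HH^2(-,\Z)$ and is torsion-free, while the Brauer group is the torsion subgroup of $\HH^3(-,\Z)$. So the Brauer group is $\Z/2\Z$ and the Picard group is $\Z$. The class $L$ is a generator by Lemma~\ref{lem:line}.
\end{proof}

\subsection{Reduction and twisting}
Let $\cL_\Z$ be the lattice of integral matrices in $\cL$. By spreading out, we may fix a finite set $S$ of primes, containing $2$, with the following properties for all $p\notin S$.
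\begin{itemize}
\item Every non-zero element of $\cL_\Z\otimes\overline\FF_p$ has rank at least $3$.
\item The variety $X_1$, together with $Q$, $\omega$, $\iota$ and the morphism \eqref{eq:conic}, has smooth projective reduction modulo $p$.
\item On the reduction, $-K=L$ is ample and $\HH^2(\cO)=0$.
\end{itemize}
The last condition implies that every line bundle on $(X_1)_{\overline\FF_p}$ lifts to characteristic zero. Hence $\Pic\,(X_1)_{\overline\FF_p}=\Z L$. The curve in Lemma~\ref{lem:line} specialises to a curve of degree $1$.

\begin{definition}
Let $F$ be a field whose characteristic is not in $S$, and let $d\in F^\times$. We write $X_d$ for the twist of $(X_1)_F$ by $\iota$ along $F(\sqrt d)/F$. We write $\widehat X_d\to X_d$ for the complement of the zero section in $L^{-1}$.
\end{definition}

The sections $Q_{ij}$ and $\omega_I/\sqrt d$ descend to $X_d$, where they satisfy \eqref{eq:Xd}. A point of $\widehat X_d$ determines a matrix $Q$ of rank $3$ or $4$, and we denote the point by $Q$ as well. Twisting \eqref{eq:conic} gives a morphism
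\begin{equation}\label{eq:conicd}
\PP^1_F\to X_d,\qquad (a:b)\mapsto\big(Q_{a^2,-db^2},\ ab\,\eta_{a^2,-db^2}\big),
\end{equation}
of anticanonical degree $2$.

\subsection{Adelic metrics and heights}
\begin{definition}\label{def:metric}
Let $k$ be a global field over which $X_d$ is defined. An \emph{adelic metric} on $K_{X_d}=-L$ is a family of continuous functions $\|\cdot\|_v:\widehat X_d(k_v)\to\R_{>0}$ with $\|\lambda Q\|_v=|\lambda|_v\|Q\|_v$, such that $\|Q\|_v=\max_{i,j}|Q_{ij}|_v$ for almost all $v$. The \emph{standard metric} is given by this formula at all places.

The metric is \emph{integral} if at each non-archimedean place, with residue field of size $q_v$, we have $\|Q\|_v=q_v^{-\nu_v(Q)}$ with $\nu_v(Q)\in\Z$.
\end{definition}

Let $x\in X_d(k)$, and let $Q\in\widehat X_d(k)$ be a lift. The height of $x$ is $H(x)=\prod_v\|Q\|_v$. If $k$ is a number field and the metric is integral, we put
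\[
\hh(x)=\Big[\prod_{v\nmid\infty}\fp_v^{-\nu_v(Q)}\Big]\in\Cl(k).
\]
Neither quantity depends on the lift.

\section{The reciprocity law}\label{s:reciprocity}
\subsection{A quaternary form}
Let $F$ be a field over which $X_d$ is defined, and let $Q\in\widehat X_d(F)$. Choose a $3$-dimensional subspace $T\subset F^n$ on which $Q$ is non-degenerate, and set
\begin{equation}\label{eq:Qplus}
Q^+=Q|_T\perp\langle d\det(Q|_T)\rangle .
\end{equation}
This is a non-degenerate quaternary form of determinant $d$ modulo squares.

\begin{lemma}\label{lem:Qplus}
The isometry class of $Q^+$ does not depend on $T$. For $\lambda\in F^\times$ we have $(\lambda Q)^+\cong\lambda Q^+$.
\end{lemma}

\begin{proof}
If $Q$ has rank $3$, then $Q|_T$ is the non-degenerate part of $Q$, whatever $T$ is. Suppose that $Q$ has rank $4$. It then has a non-zero principal $4\times4$ minor, and by \eqref{eq:Xd} its non-degenerate part has determinant $d$ modulo squares. This part has the form $Q|_T\perp\langle e\rangle$, so it is isometric to $Q^+$. The last claim holds because $\det(\lambda Q|_T)=\lambda^3\det(Q|_T)$.
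\end{proof}

Write $Q^+\cong\langle a_1,a_2,a_3,a_4\rangle$, and let
\[
b(Q)=\sum_{i<j}(a_i,a_j)\in(\Br F)[2]
\]
be its Hasse invariant. It is independent of the diagonalisation \cite[Chapter V, \S3]{Lam}.

\begin{lemma}\label{lem:scaling}
For $\lambda\in F^\times$ we have $b(\lambda Q)=b(Q)+(\lambda,d)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Qplus} and bilinearity,
\[
b(\lambda Q)=\sum_{i<j}(\lambda a_i,\lambda a_j)=b(Q)+3(\lambda,a_1a_2a_3a_4)+6(\lambda,\lambda)=b(Q)+(\lambda,d).\qedhere
\]
\end{proof}

\subsection{Local invariants}
Let $k$ be a global field whose characteristic is not in $S$, and let $d\in k^\times$. For a place $v$ and $Q\in\widehat X_d(k_v)$, put $s_v(Q)=1$ if $b(Q)=0$, and $s_v(Q)=-1$ otherwise. In terms of the Hilbert symbol, Lemma~\ref{lem:scaling} reads
\begin{equation}\label{eq:scaling}
s_v(\lambda Q)=(\lambda,d)_v\,s_v(Q).
\end{equation}
The function $s_v$ is locally constant. Indeed, one subspace $T$ can be used in \eqref{eq:Qplus} throughout a neighbourhood of a given point, and nearby non-degenerate forms over $k_v$ are isometric.

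\begin{lemma}\label{lem:good}
Let $v$ be a non-archimedean place whose residue characteristic is not in $S$, and suppose that $v(d)$ is even. If $Q\in\widehat X_d(k_v)$ satisfies $\max_{i,j}|Q_{ij}|_v=1$, then $s_v(Q)=1$.
\end{lemma}

\begin{proof}
The reduction of $Q$ is non-zero, so it has rank at least $3$ by the choice of $S$. Since the residue characteristic is odd, we can choose $T$ with $Q|_T\cong\langle u_1,u_2,u_3\rangle$ for units $u_i$. The fourth coefficient $du_1u_2u_3$ of $Q^+$ has even valuation, so it is a unit modulo squares. The Hilbert symbol of two units at $v$ is trivial.
\end{proof}

\subsection{The global relation}
Assume now that $k(\sqrt d)/k$ is a quadratic extension which is unramified at all non-archimedean places and split at all archimedean ones. For non-archimedean $v$, put $\chi_v=1$ if $v$ splits and $\chi_v=-1$ if $v$ is inert. Then $(\lambda,d)_v=\chi_v^{v(\lambda)}$. At archimedean places we have $(\lambda,d)_v=1$.

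\begin{prop}\label{prop:law}
Fix an integral adelic metric, and define
\[
\varepsilon_v=
\begin{cases}
s_v(Q)\,\chi_v^{\nu_v(Q)}&\text{if $v$ is non-archimedean},\\
s_v(Q)&\text{if $v$ is archimedean}.
\end{cases}
\]
\begin{enumerate}
\item Each $\varepsilon_v$ is a well-defined, locally constant function on $X_d(k_v)$.
\item If $v$ is non-archimedean, its residue characteristic is not in $S$, and the metric is standard at $v$, then $\varepsilon_v=1$.
\item For every $x\in X_d(k)$ with lift $Q\in\widehat X_d(k)$, we have
\[
\prod_{v\nmid\infty}\chi_v^{\nu_v(Q)}=\prod_v\varepsilon_v(x).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:scaling}, the expression defining $\varepsilon_v$ is unchanged when $Q$ is scaled. Since $s_v$ and $\nu_v$ are locally constant, this gives (1). For (2), note that $v(d)$ is even because the extension is unramified. We may then scale $Q$ so that $\nu_v(Q)=0$ and apply Lemma~\ref{lem:good}. Finally, if $Q$ is defined over $k$, then $b(Q)\in\Br k$. Hilbert reciprocity gives $\prod_vs_v(Q)=1$, which is (3).
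\end{proof}

\section{Brauer group}\label{s:brauer}
We next check that Proposition~\ref{prop:law} is not accounted for by a Brauer class on $X_d$.

\begin{prop}\label{prop:brauer}
Let $k$ be a number field and let $d\in k^\times$ be a non-square. Then $\Br X_d=\Br k$.
\end{prop}

\begin{proof}
Write $X=X_d$ and $Y=\widehat X_d$, and let $\pi:Y\to X$ be the projection. Both varieties have rational points, by \eqref{eq:conicd}. Since $L$ generates $\Pic X_{\overline k}=\Z$, the variety $Y_{\overline k}$ has trivial Picard group and only constant units. Moreover $\HH^1(k,\Z)=0$. The Hochschild--Serre spectral sequence therefore gives
\begin{equation}\label{eq:Br1}
\ker(\Br X\to\Br X_{\overline k})=\Br k,\qquad \ker(\Br Y\to\Br Y_{\overline k})=\Br k.
\end{equation}
For each $m\geq1$, the Gysin sequence of the $\mathbb G_m$-torsor $\pi$ contains
\[
\HH^2(X_{\overline k},\mu_m)\to\HH^2(Y_{\overline k},\mu_m)\to\HH^1(X_{\overline k},\Z/m\Z).
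\]
The last group vanishes, because Fano varieties in characteristic zero are simply connected. By the Kummer sequence, $\pi^*:\Br X_{\overline k}\to\Br Y_{\overline k}$ is surjective.

Let $b\in\Br k(Y)$ be the class $b(Q)$ at the generic point. Over the local ring of any point of $Y$, the form $Q$ has an orthogonal summand $\langle u_1,u_2,u_3\rangle$ with $u_i$ units. By Lemma~\ref{lem:Qplus}, $b$ is then a sum of quaternion classes with unit entries. Hence $b\in\Br Y$ by purity \cite[Theorem 3.7.3]{CTS}, and its value at any point $Q$ is $b(Q)$.

Suppose that $\Br X\neq\Br k$. By \eqref{eq:Br1}, the group $\Br X$ then surjects onto $\Br X_{\overline k}=\Z/2\Z$, and hence onto $\Br Y_{\overline k}$. Using \eqref{eq:Br1} again, we find that $b\in\pi^*\Br X$. So every $s_v$ is invariant under scaling. This contradicts \eqref{eq:scaling} at any place where $d$ is not a square.
\end{proof}

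\section{Conclusion of the proofs}\label{s:end}
Throughout this section we take $n=N/2+3$.

\subsection{Function fields}
\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Suppose that the characteristic of $\FF_q$ is not in $S$. Choose a non-square $d\in\FF_q^\times$, and let $X=X_d$. Part (1) was proved in Section~\ref{s:construction}.

Let $f:C\to X$ be a morphism. We view it as a point over $k=\FF_q(C)$, with lift $Q$. For the standard metric we have
\[
\deg f^*(-K_X)=-\sum_v\nu_v(Q)\deg v.
\]
The extension $k(\sqrt d)/k$ is the quadratic constant field extension, so it is unramified and $\chi_v=(-1)^{\deg v}$. By Proposition~\ref{prop:law}(2), every $\varepsilon_v$ is trivial. Proposition~\ref{prop:law}(3) now gives
\[
(-1)^{\deg f^*(-K_X)}=\prod_v\chi_v^{\nu_v(Q)}=1.
\]
Composing \eqref{eq:conicd} with self-maps of $\PP^1$ produces every positive even degree.
\end{proof}

\subsection{Number fields}
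\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Choose a character $\chi$ of $\Cl(k)$ of order $2$. By class field theory it corresponds to a quadratic extension $k(\sqrt d)$, unramified at the finite places and split at the infinite ones, with $\chi_v=\chi(\fp_v)$. Let $X=X_d$. The statements on $\Pic X_{\overline k}$, $\Br X$ and $X(k)$ follow from Lemma~\ref{lem:geometry}, Proposition~\ref{prop:brauer} and \eqref{eq:conicd}. Proposition~\ref{prop:law} gives the identity $\chi(\hh(x))=\varepsilon(x)$ with $\varepsilon=\prod_v\varepsilon_v$.

Suppose that some set $\Omega$ has the property in Question~\ref{q:main}(2). Fix an integral metric, with height $H$, and a point $x_0\in X(k)$. Put
\[
U_v=\{x\in X(k_v):\varepsilon_v(x)=\varepsilon_v(x_0)\},\qquad U=\prod_vU_v.
\]
Each $U_v$ is open and closed, and $U_v=X(k_v)$ for almost all $v$.

For $m\geq1$, define a new integral metric by multiplying $\|\cdot\|_v$ by $q_v^{2m}$ over the complement of $U_v$, where we put $q_v=2$ if $v$ is archimedean. Let $H_m$ and $\hh_m$ be its height and ideal class. The functions $\varepsilon_v$ do not change, since each $\nu_v$ changes by even integers. The Tamagawa measure does not change on $U$. As $\Br X=\Br k$, it follows that
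\begin{equation}\label{eq:lower}
C_{H_m}\geq\alpha(X)\beta(X)\tau_H(U)>0\qquad\text{for all }m.
\end{equation}

Now let $x\in X(k)$ satisfy $\chi(\hh_m(x))=-\varepsilon(x_0)$. Then $x\notin U$, and so $H_m(x)\geq4^mH(x)$. Therefore
\[
\#\{x\notin\Omega:H_m(x)\le B,\ \chi(\hh_m(x))=-\varepsilon(x_0)\}\le\#\{x\notin\Omega:H(x)\le4^{-m}B\}.
\]
By our supposition, the two sides are asymptotic to $\frac12C_{H_m}B$ and $4^{-m}C_HB$. Thus $C_{H_m}\le2\cdot4^{-m}C_H$, which contradicts \eqref{eq:lower} for large $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
Let $M$ be the product of the primes in $S$. By Dirichlet's theorem, there are infinitely many primes $d\notin S$ such that $d\equiv5\bmod8$ and $d$ is a non-residue modulo every odd prime in $S$. For each $p\in S$, the field $\Q_p(\sqrt d)$ is then the unramified quadratic extension of $\Q_p$.

Put $k=\Q(\sqrt{-dM})$. The extension $k(\sqrt d)/k$ is unramified away from $d$, because $\Q(\sqrt d)/\Q$ is. It is also unramified at $d$, because it equals $k(\sqrt{-M})/k$. Let $\chi$ be the corresponding character of $\Cl(k)$, and let $X=X_d$. Every $p\in S$ is totally ramified in $k$, so the place $v$ above it has $\chi_v=-1$.

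Start from the standard metric. At each place $v$ above $S$, replace $\nu_v$ by $\nu_v+1$ over the open and closed set where $\varepsilon_v=-1$. For the resulting integral metric, $\varepsilon_v=1$ at these places. The same holds at the other finite places by Proposition~\ref{prop:law}(2), and trivially at the complex place. Hence $\chi(\hh(x))=1$ for all $x\in X(k)$.
\end{proof}

\end{document}
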